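\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[A greedy decomposition for Cayley sums]{A greedy decomposition for Cayley sums of\\ order and stable set polytopes}
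\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52B20, 05C17}
\keywords{Cayley sum, Integer decomposition property, Gorenstein polytope, Order polytope, Stable set polytope, Perfect graph}

\begin{abstract}
Hibi, Ohsugi and Tsuchiya proved that the Cayley sum and the Minkowski sum of an order polytope and a stable set polytope are Gorenstein exactly when the graph is perfect, and that both sums then have a regular unimodular triangulation and the integer decomposition property.
In this paper, a short elementary proof of their theorem is given.
Among all ways of splitting a point between the two polytopes, there is one whose summand in the order polytope is largest, and this summand is a coordinatewise minimum of coordinates.
The whole theorem is deduced from this formula, without Gr\"obner bases, Ehrhart theory or the Strong Perfect Graph Theorem.
\end{abstract}

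\maketitle

\section*{Introduction}

A polytope with vertices in $\ZZ^d$ is called a \emph{lattice polytope}.
It has the \emph{integer decomposition property} (or \emph{is IDP}) if, for every $k\ge1$, each lattice point of its $k$th dilate is a sum of $k$ of its lattice points.
Two lattice polytopes $\Pc,\Qc\subset\RR^d$ have a \emph{Minkowski sum} $\Pc+\Qc=\{\xb+\yb:\xb\in\Pc,\ \yb\in\Qc\}$ and a \emph{Cayley sum} $\Pc*\Qc\subset\RR^{d+1}$, the convex hull of $\Pc\times\{1\}$ and $\Qc\times\{0\}$.
Oda \cite{Oda} asked for which pairs every lattice point of $\Pc+\Qc$ is the sum of a lattice point of $\Pc$ and a lattice point of $\Qc$.
Motivated by this question, Hibi, Ohsugi and Tsuchiya studied the order polytope $\Oc_P$ of a poset together with the stable set polytope $\Qc_G$ of a graph, and obtained the following result.

\begin{Theorem}[{\cite[Theorem 0.4]{HOT}}]
\label{thm:main}
For every poset $P=\{p_1,\dots,p_d\}$ and every simple graph $G$ on $[d]=\{1,\dots,d\}$, the polytopes $\Oc_P*\Qc_G$ and $\Oc_P+\Qc_G$ have codegree $2$ and $1$, respectively, and these three statements are equivalent:
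\begin{itemize}
\item[(i)] $\Oc_P*\Qc_G$ is Gorenstein (of index $2$);
\item[(ii)] $\Oc_P+\Qc_G$ is Gorenstein (of index $1$);
\item[(iii)] $G$ is perfect.
\end{itemize}
When they hold,
\begin{itemize}
\item[(a)] both sums have a regular unimodular triangulation;
\item[(b)] both sums are IDP;
\item[(c)] $(\Oc_P\cap\ZZ^d)+(\Qc_G\cap\ZZ^d)=(\Oc_P+\Qc_G)\cap\ZZ^d$.
\end{itemize}
\end{Theorem}

The proof in \cite{HOT}, the only one we know of, is algebraic.
It takes a Gr\"obner basis and an identity of Ehrhart $\delta$-polynomials from work of Hibi and Tsuchiya \cite{HT1,HT2}.
It passes between the two sums by theorems of Shibuta \cite{Shibuta}, Tsuchiya \cite{Tsuchiya} and Batyrev--Nill \cite{BN}.
For (i) $\Rightarrow$ (iii), it relies on the Strong Perfect Graph Theorem \cite{CRST}.

We give a proof that needs none of these results.
The idea is that a point $\zb\in a\Oc_P+b\Qc_G$ can always be split so that its summand in $a\Oc_P$ is the vector $\mu$ with coordinates
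\[
\mu_j=\min\bigl(\{a\}\cup\{z_i:p_i\le p_j\}\bigr).
\]
This gives (c) at once.
Expanding the minima gives inequalities for both sums, from which the Gorenstein property can be read off.
The regions on which $\mu$ is affine have width one, which gives (a) and (b).
Apart from textbook facts, we use two classical lemmas, and we include their short proofs.

The closest geometric precedents concern anti-blocking polytopes.
Chappell, Friedl and Sanyal \cite{CFS} subdivided the Minkowski and Cayley differences of two anti-blocking polytopes along the coordinate orthants.
When $P$ is an antichain, our subdivision is theirs up to a change of coordinates.
Kohl, Olsen and Sanyal \cite[Sections 3 and 4]{KOS} restricted reflexive locally anti-blocking polytopes to orthants in order to relate them to perfect graphs and to triangulate them.
Our step (ii) $\Rightarrow$ (iii) is an argument of the same kind, although our polytopes need not be locally anti-blocking (Example~\ref{ex:notLAB}).
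Lifting the summands to subdivide a sum is the usual construction of coherent mixed subdivisions \cite{HRS}, and pulling a subdivision with cells of width one is a standard method \cite[Section 2.1]{HPPS}.
What we add is the decomposition by $\mu$, which makes these tools apply to an arbitrary poset.

Section~\ref{sec:pre} contains the definitions and the two classical lemmas.
The decomposition is established in Section~\ref{sec:greedy} and the triangulations are constructed in Section~\ref{sec:triang}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:remarks} gives two examples and a consequence for graphs that are not perfect.

\section{Preliminary}
\label{sec:pre}

Vectors are compared coordinatewise.
We write $\eb_i$ for the unit vectors, $\one$ for the all-ones vector of any length, and $|\xb|$ for the sum of the coordinates of $\xb$.
For $K\subset[d]$, put $\xb(K)=\sum_{j\in K}x_j$ and $\rho(K)=\sum_{j\in K}\eb_j$.
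An affine function is \emph{integral} if its coefficients and its constant term are integers.

We begin with the two polytopes.
The \emph{order polytope} $\Oc_P$ is the convex hull of the indicator vectors of the poset ideals (down-closed subsets) of $P$.
By \cite{Stanley}, for every real $a\ge0$,
\begin{equation}
\label{eq:order}
a\Oc_P=\{\yb\in\RR^d: 0\le y_j\le a \text{ for all } j,\ \ y_j\le y_i\text{ whenever }p_i\le p_j\}.
\end{equation}
A subset of $[d]$ is \emph{stable} if no two of its elements are adjacent in $G$, and is a \emph{clique} if any two are adjacent. The empty set is both.
The graph $G$ is \emph{perfect} if the chromatic number of each induced subgraph equals the largest size of a clique in that subgraph.
The \emph{stable set polytope} $\Qc_G$ is the convex hull of the vectors $\rho(S)$ with $S$ stable, and these vectors are its only lattice points.
Subsets of stable sets are stable, so setting a coordinate to zero maps $\Qc_G$ into itself. By convexity, for every real $b\ge0$,
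\begin{equation}
\label{eq:down}
\zero\le\qb'\le\qb\ \text{ and }\ \qb\in b\Qc_G\quad\Longrightarrow\quad\qb'\in b\Qc_G.
\end{equation}

Next, let $\Pc\subset\RR^n$ be a lattice polytope of dimension $n$.
Its \emph{codegree} is the least integer $r\ge1$ for which $r\Pc$ has an interior lattice point.
It is \emph{reflexive} if it is cut out by finitely many inequalities $\langle\ub,\xb\rangle\le1$ with $\ub\in\ZZ^n$.
It is \emph{Gorenstein of index $r$} if $r\Pc-\vb$ is reflexive for some $\vb\in\ZZ^n$.
In that case $r$ is the codegree and $\vb$ is the only interior lattice point of $r\Pc$.
So the definition can be restated as follows.
\begin{itemize}
\item[(G)] Let $r$ be the codegree of $\Pc$ and $\vb$ an interior lattice point of $r\Pc$. Then $\Pc$ is Gorenstein if and only if $r\Pc$ is cut out by finitely many inequalities $f\ge0$ with $f$ integral and $f(\vb)=1$.
\end{itemize}

Suppose that a polytope $\widetilde{\Pc}\subset\RR^n\times\RR$ projects onto $\Pc$, and let $\varphi(\xb)=\max\{h:(\xb,h)\in\widetilde{\Pc}\}$.
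The maximal regions on which the concave function $\varphi$ is affine are the \emph{cells} of a \emph{regular subdivision} of $\Pc$.
They are projections of faces of $\widetilde{\Pc}$, so they are lattice polytopes if $\widetilde{\Pc}$ is one.
A lattice simplex is \emph{unimodular} if each lattice point of its affine hull is an integer affine combination of its vertices, and a triangulation is unimodular if all its simplices are.
The first classical lemma is the width one criterion of \cite{OH,Sullivant}, applied cell by cell.

\begin{Lemma}
\label{lem:pull}
Suppose that $\Pc$ has a regular subdivision (possibly with one cell) into lattice polytopes, and that each cell $\Dc$ is cut out by finitely many inequalities $f\ge0$ with $f$ integral and $f\le1$ on $\Dc$.
Then $\Pc$ has a regular unimodular triangulation and is IDP.
\end{Lemma}

\begin{proof}
Order the vertices of the subdivision and pull them in this order.
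By \cite[Section~2.1]{HPPS}, the result is a regular triangulation with the following description: each face $\Fc$ of a cell, with $\dim\Fc>0$, is triangulated by joining its first vertex $\vb$ to the simplices in the facets $\Fc'$ of $\Fc$ that miss $\vb$.

For such a facet, one of the functions $f$ of the cell vanishes on $\Fc'$ but not at $\vb$, and so $f(\vb)=1$.
Fix a vertex $\vb'$ of $\Fc'$.
If $\xb$ is a lattice point in the affine hull of $\Fc$, then $\xb-f(\xb)(\vb-\vb')$ is a lattice point in the affine hull of $\Fc'$.
Hence joining $\vb$ preserves unimodularity, and all simplices are unimodular by induction on $\dim\Fc$.

A lattice point of $k\Pc$ lies in the $k$th dilate of one of the simplices.
It is thus a combination of the vertices of that simplex with nonnegative coefficients of sum $k$, and these are integers by unimodularity.
\end{proof}

The second lemma is due to Fulkerson, Lov\'asz and Chv\'atal \cite{Fulkerson,Lovasz,Chvatal}.
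The induction in its proof is Lov\'asz's replication argument.

\begin{Lemma}
\label{lem:clique}
The graph $G$ is perfect if and only if
\begin{equation}
\label{eq:clique}
\Qc_G=\{\xb\ge\zero:\xb(K)\le1\text{ for all cliques }K\}.
\end{equation}
The inclusion $\subset$ holds for every graph.
\end{Lemma}

\begin{proof}
The inclusion holds because a clique and a stable set share at most one vertex.
If \eqref{eq:clique} holds, then $\Qc_G$ is IDP by Lemma~\ref{lem:pull}.
If the largest clique contained in $U\subset[d]$ has size $k$, then $\rho(U)\in k\Qc_G$, so $U$ is a union of $k$ stable sets. Thus $G$ is perfect.

Conversely, let $G$ be perfect.
We show by induction on $|\xb|$ that, for every integer $k\ge0$, an integer vector $\xb\ge\zero$ with $\xb(K)\le k$ for all cliques $K$ is a sum of $k$ vectors $\rho(S)$ with $S$ stable.
For a $(0,1)$-vector this is the definition of a perfect graph.
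If $x_i\ge2$, write $\xb-\eb_i=\rho(S_1)+\dots+\rho(S_k)$ with $i\in S_1$, and put
\[
\xb'=\xb-\rho(S_1)=\eb_i+\rho(S_2)+\dots+\rho(S_k).
\]
Then $\xb'(K)\le k-1$ for every clique $K$: use the first expression if $i\in K$ and the second if $i\notin K$.
Applying the induction hypothesis to $\xb'$ finishes the induction.
Clearing denominators, we see that every vertex of the right side of \eqref{eq:clique} lies in $\Qc_G$.
\end{proof}

\section{The greedy decomposition of $a\Oc_P+b\Qc_G$}
\label{sec:greedy}

By convexity, for $k\ge1$,
\begin{equation}
\label{eq:cayley}
k(\Oc_P*\Qc_G)=\{(\zb,a):0\le a\le k,\ \zb\in a\Oc_P+(k-a)\Qc_G\}.
\end{equation}
Both sums are therefore governed by the polytopes $a\Oc_P+b\Qc_G$.
For $(\zb,a)\in\RR^{d+1}$, define $\mu=\mu(\zb,a)\in\RR^d$ by
\[
\mu_j=\min\bigl(\{a\}\cup\{z_i:p_i\le p_j\}\bigr).
\]
Clearly $\mu\le\zb$, $\mu\le a\one$, and $\mu_j\le\mu_i$ whenever $p_i\le p_j$.

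\begin{Lemma}
\label{lem:greedy}
Let $G$ be any graph, let $a,b\ge0$, and let $\zb=\yb+\qb$ with $\yb\in a\Oc_P$ and $\qb\in b\Qc_G$. Then
\[
\yb\le\mu,\qquad\mu\in a\Oc_P,\qquad\zb-\mu\in b\Qc_G.
\]
\end{Lemma}

\begin{proof}
We have $y_j\le a$, and $y_j\le y_i\le z_i$ whenever $p_i\le p_j$. Hence $\yb\le\mu$.
In particular $\mu\ge\zero$, so $\mu\in a\Oc_P$ by \eqref{eq:order}.
Finally $\zero\le\zb-\mu\le\qb$, so $\zb-\mu\in b\Qc_G$ by \eqref{eq:down}.
\end{proof}

Let $W$ be the finite set of linear maps $w=(w_1,\dots,w_d)\colon\RR^{d+1}\to\RR^d$ in which each $w_j$ is one of the coordinate functions $a$ or $z_i$ with $p_i\le p_j$.
As with $\mu$, we omit the argument $(\zb,a)$.
At each point,
\begin{equation}
\label{eq:select}
\mu\le w\ \text{ for all }w\in W,\qquad\mu=w\ \text{ for some }w\in W.
\end{equation}

\begin{Corollary}
\label{cor:ineq}
Let $G$ be perfect. A point $(\zb,a,b)\in\RR^{d+2}$ satisfies $a,b\ge0$ and $\zb\in a\Oc_P+b\Qc_G$ if and only if
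\begin{equation}
\label{eq:ineq}
a\ge0,\qquad z_j\ge0,\qquad b-\sum_{j\in K}(z_j-w_j)\ge0
\end{equation}
for all $j\in[d]$, all cliques $K$ and all $w\in W$.
Each left side in \eqref{eq:ineq} is integral and has the value $1$ at $(\zb,a,b)=\one$.
\end{Corollary}

\begin{proof}
The empty clique gives $b\ge0$, so we may assume $a,b\ge0$.
By Lemma~\ref{lem:greedy}, $\zb\in a\Oc_P+b\Qc_G$ if and only if $\mu\in a\Oc_P$ and $\zb-\mu\in b\Qc_G$.
By \eqref{eq:order}, the first condition says that $\zb\ge\zero$.
By Lemma~\ref{lem:clique}, the second says that $\sum_{j\in K}(z_j-\mu_j)\le b$ for all cliques $K$.
By \eqref{eq:select}, this sum is the maximum of $\sum_{j\in K}(z_j-w_j)$ over $w\in W$.
The last assertion holds because each $z_j-w_j$ is a difference of two coordinates.
\end{proof}

\section{Triangulations of $\Oc_P*\Qc_G$ and $\Oc_P+\Qc_G$}
\label{sec:triang}

In this section we subdivide both sums into the regions on which $\mu$ is affine.

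\begin{Theorem}
\label{thm:triang}
If $G$ is perfect, then $\Oc_P*\Qc_G$ and $\Oc_P+\Qc_G$ have regular unimodular triangulations and are IDP.
\end{Theorem}

\begin{proof}
Let $\Pc$ be either sum.
For the Cayley sum, use the coordinates $(\zb,a)$ and put $b=1-a$.
For the Minkowski sum, use the coordinates $\zb$ and put $a=b=1$.
In both cases $a$ and $b$ are integral affine functions with values in $[0,1]$ on $\Pc$, and $\Pc$ consists of the points with $a,b\ge0$ and $\zb\in a\Oc_P+b\Qc_G$.

Let $\widetilde{\Pc}$ be the sum, of the same kind, of the lattice polytopes
\[
\{(\yb,|\yb|):\yb\in\Oc_P\}\qquad\text{and}\qquad\Qc_G\times\{0\},
\]
and regard the new coordinate as a height.
The heights of $\widetilde{\Pc}$ over a point of $\Pc$ are the numbers $|\yb|$ with $\yb\in a\Oc_P$ and $\zb-\yb\in b\Qc_G$.
By Lemma~\ref{lem:greedy} and \eqref{eq:select}, the largest of them is
\[
\varphi=|\mu|=\min_{w\in W}|w|.
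\]
Since $\widetilde{\Pc}$ is a lattice polytope, $\varphi$ defines a regular subdivision of $\Pc$ into lattice polytopes.

As $\varphi$ is the minimum of the affine functions $|w|$, each cell $\Dc$ is the set of points of $\Pc$ with $|\mu|=|w|$ for some fixed $w\in W$.
Because $\mu\le w$, this equation means $\mu=w$.
We claim that $\Dc$ is the set of all points satisfying
\begin{equation}
\label{eq:cell}
a,b\ge0,\qquad w\in a\Oc_P,\qquad\zb-w\in b\Qc_G.
\end{equation}
Points of $\Dc$ satisfy \eqref{eq:cell} by Lemma~\ref{lem:greedy}.
Conversely, a point satisfying \eqref{eq:cell} lies in $\Pc$, and the same lemma with $\yb=w$ gives $w\le\mu$, hence $w=\mu$.

By \eqref{eq:order} and Lemma~\ref{lem:clique}, condition \eqref{eq:cell} says exactly that the integral functions
\begin{gather*}
w_j,\qquad a-w_j,\qquad w_i-w_j\quad(p_i\le p_j),\\
z_j-w_j,\qquad b-\sum_{j\in K}(z_j-w_j)\quad(K\text{ a clique})
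\end{gather*}
are nonnegative.
On $\Dc$, those in the first row are at most $a\le1$, and those in the second row are at most $b\le1$.
Now apply Lemma~\ref{lem:pull}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ is perfect, then \eqref{eq:ineq} describes $2(\Oc_P*\Qc_G)$ when $b=2-a$, and describes $\Oc_P+\Qc_G$ when $a=b=1$.
All these inequalities are strict at $\one$, so $\one$ is an interior point of both polytopes.
This applies in particular to the complete graph.
Deleting edges only enlarges $\Qc_G$, so $\one$ is an interior point of both polytopes for every $G$.
The Cayley sum itself lies between the hyperplanes $a=0$ and $a=1$, so it has no interior lattice point.
Hence the codegrees are $2$ and $1$, and we may use (G) with $\vb=\one$ for both sums.

((iii) $\Rightarrow$ (i))
The description of $2(\Oc_P*\Qc_G)$ just given has the form required in (G), by Corollary~\ref{cor:ineq}.

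((i) $\Rightarrow$ (ii))
By \eqref{eq:cayley}, $\Oc_P+\Qc_G$ is the slice $a=1$ of $2(\Oc_P*\Qc_G)$.
Substituting $a=1$ in inequalities as in (G) for the latter polytope gives such inequalities for the former.

((ii) $\Rightarrow$ (iii))
By (G), there is a finite set $U\subset\ZZ^d$ such that $\one+\xb\in\Oc_P+\Qc_G$ if and only if $\langle\ub,\xb\rangle\le1$ for all $\ub\in U$.
For $\xb\ge\zero$ we have $\mu(\one+\xb,1)=\one\in\Oc_P$, so Lemma~\ref{lem:greedy} shows that $\one+\xb\in\Oc_P+\Qc_G$ if and only if $\xb\in\Qc_G$. Thus
\[
\Qc_G=\{\xb\ge\zero:\langle\ub,\xb\rangle\le1\text{ for all }\ub\in U\}.
\]
Fix $\ub\in U$.
Since $\eb_i\in\Qc_G$, each integer $u_i$ is at most $1$.
The set $K=\{i:u_i=1\}$ is a clique, because $\eb_i+\eb_j\in\Qc_G$ for distinct nonadjacent $i,j$.
The other coordinates of $\ub$ are at most $0$, so $\langle\ub,\xb\rangle\le\xb(K)$ for $\xb\ge\zero$.
Hence $\Qc_G$ contains the right side of \eqref{eq:clique}, and $G$ is perfect by Lemma~\ref{lem:clique}.

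Statements (a) and (b) are Theorem~\ref{thm:triang}.
For (c), let $\zb$ be a lattice point of $\Oc_P+\Qc_G$.
Then $\mu=\mu(\zb,1)$ is an integer vector, and $\zb=\mu+(\zb-\mu)$ is the required decomposition by Lemma~\ref{lem:greedy}.
The reverse inclusion is trivial.
\end{proof}

\section{Remarks}
\label{sec:remarks}

The proof of (c) did not use that $G$ is perfect, so (c) holds for all graphs.
The same argument determines exactly when (b) holds.

\begin{Proposition}
For every $P$ and $G$, if one of $\Qc_G$, $\Oc_P*\Qc_G$ and $\Oc_P+\Qc_G$ is IDP, then all three are.
\end{Proposition}

\begin{proof}
The polytope $\Oc_P$ is IDP by \eqref{eq:order} and Lemma~\ref{lem:pull}.
Suppose that $\Qc_G$ is IDP, and let $a,b\ge0$ be integers.
By Lemma~\ref{lem:greedy}, each lattice point of $a\Oc_P+b\Qc_G$ is a sum of $a$ lattice points of $\Oc_P$ and $b$ lattice points of $\Qc_G$.
Taking $a+b=k$ or $a=b=k$ shows that both sums are IDP.

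If the Cayley sum is IDP, then so is its face $\Qc_G\times\{0\}$.
Finally, suppose that the Minkowski sum is IDP, and let $\xb\in k\Qc_G\cap\ZZ^d$.
By (c), we can write $k\one+\xb=\sum_{l=1}^k(\yb_l+\rho(S_l))$ with $\yb_l\in\Oc_P$ and $S_l$ stable.
Since $\yb_l\le\one$, we get $\xb\le\sum_l\rho(S_l)$, and deleting suitable elements from the sets $S_l$ gives equality.
\end{proof}

\begin{Example}
Let $P$ be the chain $p_1<p_2$ and $G$ a single edge.
Then $\Oc_P+\Qc_G$ is the pentagon with vertices $(0,0),(2,0),(2,1),(1,2),(0,1)$.
The subdivision of Section~\ref{sec:triang} has four cells.
We have $\mu=(z_1,z_2)$ on the triangle $\Oc_P$, $\mu=(1,1)$ on the triangle $\one+\Qc_G$, and $\mu=(1,z_2)$ on the square $[1,2]\times[0,1]$.
On the remaining parallelogram, with vertices $(0,0),(1,1),(1,2),(0,1)$, we have $\mu=(z_1,z_1)$.
\end{Example}

\begin{Example}
\label{ex:notLAB}
Let $P$ be the chain $p_1<p_2<p_3$, and let $\{2,3\}$ be the only edge of $G$.
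Then $\Oc_P+\Qc_G-\one$ contains $(-1,-1,0)$ but not $(-1,0,0)$.
A locally anti-blocking polytope is closed under setting a coordinate to zero, so this reflexive polytope is not locally anti-blocking.
\end{Example}

\end{document}
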